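\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\corank}{corank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
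\newcommand{\rG}{\mathrm G}
\newcommand{\one}{\mathbf 1}
\newcommand{\tH}{\widetilde H}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}
\title[Iwasawa theory without a Gorenstein hypothesis]
{On the Iwasawa theory of residually reducible modular forms without a
Gorenstein hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $f$ be the $p$-stabilization of a weight-one
Eisenstein series $E_1(\chi_1,\chi_2)$ of level prime to $p$ with
$\chi_1(p)=\chi_2(p)$. We show that each branch of the Mazur--Kitagawa
$p$-adic $L$-function at $f$ is an explicit unit times a product of two
Kubota--Leopoldt series, and we prove the integral main conjecture for $f$.
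Shih and Wang obtained these results when one character is trivial, $p\geq5$,
$p\nmid\phi(N)$ for the level $N$, and the cuspidal Hecke algebra is
Gorenstein. We remove all four assumptions.

For every residually reducible ordinary newform of weight at least two, we
prove that both $\mu$-invariants vanish and compute both
$\lambda$-invariants on half of the branches. We do so on all branches if the
cohomological lattice has split reduction, and we show that the formula for
$\lambda$ can fail otherwise. The main tool is a $q$-expansion principle for
Galois orbits of torsion classes on modular curves.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
When a Galois representation is residually reducible, its $\mu$-invariants
depend on a lattice and on a pair of periods. The cohomology of modular
curves supplies both. If the two residual characters agree at $p$, however,
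the action of the decomposition group does not reveal which lattice this is.
We identify it by means of $q$-expansions, using no information on the ring
structure of the Hecke algebra, and then compute the associated $p$-adic
$L$-functions and Selmer groups.

\subsection{The integral main conjecture}
Throughout, $p$ is an odd prime. We fix $\bar\Q\subset\C$ and
$\iota_p:\bar\Q\hookrightarrow\bar\Q_p$. Let $K/\Q_p$ be a sufficiently large
finite extension, with ring of integers $\cO$, uniformizer $\varpi$ and
residue field $\F$. Dirichlet characters are viewed as characters of
$\rG_\Q$ through arithmetic Frobenius elements. The cyclotomic and
Teichm\"uller characters are $\kappa$ and $\omega$, and $\Q_\infty$ is the
cyclotomic $\Z_p$-extension of $\Q$. Fix a generator $u$ of
$1+p\Z_p\simeq\Gamma:=\Gal(\Q_\infty/\Q)$, and identify
$\Lambda=\cO[[\Gamma]]$ with $\cO[[X]]$ by sending it to $1+X$. For
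$d\in\Z_p^\times$, let $\gamma_d\in\Gamma$ correspond to $d/\omega(d)$.

Let $g$ be an ordinary $p$-stabilized newform of weight $k\geq2$ and tame
level $N$. The curves $X_1(Np^r)$ determine a lattice $T_g$ in its Galois
representation, an ordinary line $T'_g\subset T_g$, and power series
$\cL(g,\omega^j)\in\Lambda$, $0\leq j\leq p-2$, each defined up to
$\cO^\times$ (Sections~\ref{sec:lattices} and~\ref{sec:MK}). Put
$A_g=T_g\otimes K/\cO$ and $A_{g,j}=A_g\otimes\omega^j$. The integral main
conjecture for Greenberg's Selmer group is the equality
\begin{equation}\label{eq:MC}
 \Char_\Lambda\Sel(\Q_\infty,A_{g,j})^\vee=\cL(g,\omega^j)\Lambda .
\end{equation}
We denote the Iwasawa invariants of the left side by
$\mu^{\alg},\lambda^{\alg}$ and those of the right side by
$\mu^{\an},\lambda^{\an}$. If $g$ comes from a newform of level prime to $p$,
Kato \cite[Theorem~17.4]{Kato} proved that the left side divides the right
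side in $\Lambda[1/p]$.

The study of \eqref{eq:MC} through Eisenstein congruences goes back to
Greenberg and Vatsal \cite{GV}; see also \cite{Hirano,BP,PW}, and \cite{CGS}
for another method. Our starting point is the work of Shih and Wang \cite{SW}
on the non-$p$-distinguished case. They consider $E_1(\chi,\one)$, with $\chi$
of conductor $N$ and $\chi(p)=1$, whose $p$-stabilization lies on a cuspidal
Hida family \cite{BDP}. They assume that $p\geq5$, that $p\nmid N\phi(N)$, and
that the local cuspidal Hecke algebra is Gorenstein. Under these assumptions
they factor its $p$-adic $L$-function (following Fukaya and Kato \cite{FK} on
the odd branches), compute its Selmer groups, and deduce the invariants of
the congruent forms of higher weight.

The Gorenstein hypothesis is a real restriction. For quadratic $\chi$, Maksoud
\cite[Theorem~1.3.1]{Maksoud} shows that it fails unless the primes above $p$
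generate the $p$-class group of the associated field. Without this hypothesis,
Polo and Rivero \cite[Theorem~A]{PR} prove a factorization for
$E_1(\chi_1,\chi_2)$ up to an undetermined constant in $K^\times$, which
leaves the $\mu$-invariant unknown. They require $p\geq5$ and that
$\chi_1,\chi_2,\chi_1\chi_2^{-1}$ have the same conductor $M$, with
$p\nmid M\phi(M)$, and they ask about unequal conductors.

\subsection{Main results}
For an even character $\eta$ of conductor not divisible by $p^2$, define
$G_\eta$ by $L_p(1-s,\eta)=G_\eta(u^s-1)$. Then $G_\eta\in\Lambda$ if
$\eta\neq\one$, and $XG_\one\in\Lambda^\times$. We extend $\mu$ and $\lambda$
to the fraction field of $\Lambda$, so that $\lambda(G_\one)=-1$. By Ferrero
and Washington \cite{FW}, $\mu(G_\eta)=0$ for all $\eta$. Put
$Y=u(1+X)^{-1}-1$. If $\chi_1\omega^j$ is even, $\chi_2\omega^j$ is odd, and
$\chi_2$ has conductor $N_2$ prime to $p$, set
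\begin{equation}\label{eq:G}
 \cG_j(\chi_1,\chi_2)=
 \frac{\omega^j(N_2)\,\gamma_{N_2}}{2\,\tau(\chi_2^{-1})}\;
 G_{\chi_1\omega^j}(X)\,G_{\chi_2^{-1}\omega^{1-j}}(Y).
\end{equation}
Here $\tau$ is the Gauss sum. The first factor is a unit of $\Lambda$.

In the next two theorems, $\chi_1$ and $\chi_2$ are \emph{any} primitive
characters of opposite parity, with conductors $N_1,N_2$ prime to $p$, such
that $\chi_1(p)=\chi_2(p)$. The $p$-stabilization of $E_1(\chi_1,\chi_2)$ is
\begin{equation}\label{eq:f}
 f=\sum_{m,n\geq1,\ p\nmid m}\chi_1(m)\chi_2(n)q^{mn}.
\end{equation}
It has tame level $N=N_1N_2$ and is symmetric in the two characters. The
objects $T_f$, $T'_f$ and $\cL(f,\omega^j)$ are defined in the same way as
for $g$.

\begin{thm}[Weight-one factorization]\label{thm:A}
The lattice $T_f$ has a canonical basis $e_1,e_2$ such that $\rG_\Q$ acts on
$e_i$ through $\chi_i$ and $T'_f=\cO(e_1-e_2)$. Given $0\leq j\leq p-2$,
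number the characters so that $\chi_2\omega^j$ is odd. Then, for the period
defined by $e_2$,
\[
 \cL(f,\omega^j)=\cG_j(\chi_1,\chi_2).
\]
In particular, $\mu^{\an}(f,j)=0$ and
$\lambda^{\an}(f,j)=\lambda(G_{\chi_1\omega^j})
+\lambda(G_{\chi_2^{-1}\omega^{1-j}})$.
\end{thm}

\begin{thm}[Weight-one Selmer groups]\label{thm:B}
For every $0\leq j\leq p-2$, the module $\Sel(\Q_\infty,A_{f,j})^\vee$ is
$\Lambda$-torsion, and
\[
 \Char_\Lambda\Sel(\Q_\infty,A_{f,j})^\vee=
 \begin{cases}
 X\,\cL(f,\omega^j)\Lambda&\text{if $j=0$ and $\one\in\{\chi_1,\chi_2\}$},\\
 \cL(f,\omega^j)\Lambda&\text{otherwise}.
 \end{cases}
\]
In the first case, $\cL(f,\one)$ generates the characteristic ideal of the
dual of the strict Selmer group.
\end{thm}

Since \cite{SW} uses dual Hecke operators, the point studied there is
$\{\chi_1,\chi_2\}=\{\one,\chi^{-1}\}$ in our notation. Thus
\cite[Theorems~1.2 and~1.3, Corollary~1.6(2),(3)]{SW} hold with no Gorenstein
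hypothesis, for $p\mid\phi(N)$, and for $p=3$.

In higher weight we impose no condition on the level or the nebentype, and
the residual representation may be $p$-distinguished or not.

\begin{thm}[Higher weight]\label{thm:C}
Let $g$ be an ordinary $p$-stabilized newform of weight $k\geq2$ and tame
level $N$. Suppose given an exact sequence of $\rG_\Q$-modules
\begin{equation}\label{eq:res}
 0\longrightarrow\F(\chi_2)\longrightarrow A_g[\varpi]
 \longrightarrow\F(\chi_1)\longrightarrow0,
\end{equation}
with $\chi_1,\chi_2$ primitive and of order prime to $p$. Then $\chi_2$ is
unramified at $p$. Let $j$ be such that $\chi_2\omega^j$ is odd, and put
\[
 z_\ell=\ell^{-1}\omega^j(\ell)\gamma_\ell,\qquad
 \cE_\ell=\frac{(1-\chi_1(\ell)z_\ell)(1-\chi_2(\ell)z_\ell)}
 {1-a_\ell(g)z_\ell}.
\]
\begin{enumerate}
\item For some $c\in\cO^\times$, one has
$\cL(g,\omega^j)\equiv c\,\cG_j(\chi_1,\chi_2)\prod_{\ell\mid N}\cE_\ell$
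modulo $\varpi\Lambda_{(\varpi)}$.
\item The Selmer group is cotorsion, $\mu^{\an}(g,j)=\mu^{\alg}(g,j)=0$, and
\begin{equation}\label{eq:lambda}
 \lambda^{\an}(g,j)=\lambda^{\alg}(g,j)
 =\lambda(G_{\chi_1\omega^j})+\lambda(G_{\chi_2^{-1}\omega^{1-j}})
 +\sum_{\ell\mid N}\lambda(\cE_\ell).
\end{equation}
\item If $g$ comes from level prime to $p$, then \eqref{eq:MC} holds in
$\Lambda$.
\end{enumerate}
\end{thm}

For every residually reducible $g$, the theorem covers all $j$ of one parity.
If $A_g[\varpi]$ is split, it covers all $j$. For a number field $F$, let
$A'_F$ be its $p$-class group modulo the classes of the primes above $p$,
tensored with $\cO$.

\begin{cor}\label{cor:D}
Let $\chi$ be odd and primitive, of conductor $N$ and order both prime to $p$,
with $\chi(p)=1$, and let $F$ be the field cut out by $\chi$. Let $f$ be
attached to $\{\one,\chi^{-1}\}$, and let $g\equiv f\pmod\varpi$ be an ordinary
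$p$-stabilized newform of weight $k\geq2$ and tame level $N$. Then the
conclusions of Theorem~\ref{thm:C} hold, with $\cE_\ell\equiv1$,
\begin{enumerate}
\item for all even $j$ or for all odd $j$, with no further hypothesis;
\item for all even $j$ if $(A'_F)^{(\chi)}=0$, and for all odd $j$ if
$(A'_F)^{(\chi^{-1})}=0$;
\item for all $j$ if $g$ has complex multiplication or is $p$-adically close
enough to $f$, whatever $A'_F$ may be.
\end{enumerate}
\end{cor}

If the Hecke algebra is Gorenstein, the residual cohomology is
two-dimensional, so $A_g[\varpi]=A_f[\varpi]$ is split. Hence
Theorem~\ref{thm:C} contains \cite[Theorem~1.5]{SW}.

\begin{remark}\label{rem:limits}
The parity condition cannot be dropped from Theorem~\ref{thm:C}. In
Proposition~\ref{prop:example} we construct non-$p$-distinguished newforms
whose Selmer group vanishes on a branch of the other parity, while the right
side of \eqref{eq:lambda}, with the characters interchanged, is arbitrarily
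large. These forms have a Steinberg prime, so they lie outside
Corollary~\ref{cor:D}. When $A_g[\varpi]$ is not split, we do not prove that
$\mu$ vanishes on the branches of the other parity. By
Remark~\ref{rem:minimal}, on the algebraic side this is exactly the analogue
for $g$ of Greenberg's conjecture \cite[Conjecture~1.11]{Gr99}. The preprint
\cite{LY} addresses that conjecture for elliptic curves; we do not use it.
\end{remark}

\subsection{Proof strategy and organization}
In Section~\ref{sec:lattice} we attach a $q$-expansion to every $p$-power
torsion class on $Y_1(M)$, using logarithmic derivatives and Coleman's norm
operator \cite{Coleman}. We prove that an ordinary class vanishes if all of
its Galois conjugates have zero $q$-expansion. The point is that such a class
defines a modular function with integral coefficients, to which the unbounded
denominators theorem of Calegari, Dimitrov and Tang \cite{CDT} applies. This
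result is modelled on the theorems of Vatsal \cite{Vatsal} and Ohta
\cite{Ohta} on subgroups of multiplicative type in modular Jacobians, which
were proved by other means. For recent work on neighbouring questions see
\cite{CLN,RT}; the latter also refers to \cite{CDT}.

It follows that a class on which $\rG_\Q$ acts by a character is determined by
its $q$-expansion, and can be identified with a combination of Siegel units.
In Section~\ref{sec:analytic} we compute its modular symbols as periods of a
weight-two Eisenstein series, in the manner of Mazur \cite{Mazur}, Stevens
\cite{Stevens} and \cite{GV}. The two parities are treated alike, and
Sharifi's map is not needed.

Section~\ref{sec:selmer} expresses Selmer characteristic ideals as Euler
characteristics, combining the method of \cite{GV} with Selmer complexes
\cite{Nekovar}. Section~\ref{sec:algebraic} completes the proofs of the
theorems. The appendix contains the proof of Corollary~\ref{cor:D} and the
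example.

\section{The cohomological lattice}\label{sec:lattice}

\subsection{Torsion classes on modular curves}
Let $M\geq5$ be a multiple of $p$. We use the model of $Y_1(M)$ over $\Q$ whose
regular functions are those with rational $q$-expansion at $\infty$. The
$q$-expansion of a regular function over $\bar\Q$ has bounded denominators,
and $\rG_\Q$ acts through its coefficients.

A class $x\in H^1(Y_1(M)_{\bar\Q},\mu_{p^n})$ is represented by a nonzero
regular function $h$ whose divisor on $Y_1(M)$ is divisible by $p^n$. This
function is unique up to $p^n$th powers in the function field. We identify $x$
with the character
$\gamma\mapsto(2\pi i\,p^n)^{-1}\int_z^{\gamma z}d\log h \bmod\Z$ of
$\Gamma_1(M)$, and put
\[
 \cH(M)=H^1(Y_1(M)_{\bar\Q},\mu_{p^\infty})\otimes_{\Z_p}\cO
 =\Hom(\Gamma_1(M),K/\cO).
\]
The operators $U_\ell$ and $V_d$ send $h$ to
$\prod_{i\bmod\ell}h((z+i)/\ell)$ and $h(dz)$, raising the level when
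necessary. For $\ell\nmid M$ we have $T_\ell=U_\ell+V_\ell\langle\ell\rangle$.
These operators commute with $\rG_\Q$. We only use $V_d$ with $p\nmid d$, which
commutes with $U_p$. On logarithmic derivatives they act by
\begin{equation}\label{eq:UV}
 U_\ell\sum b_mq^m=\sum b_{\ell m}q^m,\qquad
 V_d\sum b_mq^m=d\sum b_mq^{dm}.
\end{equation}
The word \emph{ordinary} refers to $U_p$. Let $\cJ(M)\subset\cH(M)$ be the
ordinary part of $J_1(M)[p^\infty]\otimes\cO$. It consists of the ordinary
classes that vanish on all parabolic elements. For $\ell\nmid M$, the
Eichler--Shimura relation on $\cJ(M)$ reads
\begin{equation}\label{eq:ES}
 \Frob_\ell^2-T_\ell\Frob_\ell+\ell\langle\ell\rangle=0.
\end{equation}

\subsection{A \texorpdfstring{$q$}{q}-expansion principle}
Let $W=W(\bar\F_p)$, with Frobenius $\varphi$. Let $\breve\cO=W\cO$, with
fraction field $\breve K$. For a ring $R$, put $\cU(R)=q^\Z(1+qR[[q]])$, and
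write $\bar\cU=\cU(\bar\F_p)$.

\begin{lemma}\label{lem:lift}
Each $\bar t\in\bar\cU$ has a unique lift $t\in\cU(W)$ such that
$qt'/t=\sum b_mq^m$ satisfies $b_{pm}=\varphi(b_m)$ for all $m$. The
homomorphism $\partial:\bar t\mapsto qt'/t$ induces injections
\[
 \bar\cU\otimes_\Z\bar\F_p\hookrightarrow\bar\F_p[[q]],\qquad
 \bar\cU\otimes_\Z K/\cO\hookrightarrow(\breve K/\breve\cO)[[q]].
\]
\end{lemma}

\begin{proof}
Write $\bar t=q^e\prod_{p\nmid d}\prod_{i\geq0}(1-\alpha_{d,i}q^d)^{p^i}$.
Replacing each $\alpha_{d,i}$ by its Teichm\"uller representative gives a
lift with the required property. If $t\equiv1\pmod p$ has this property, then
$\log t\in W[[q]]$, so $\varphi^k(b_m)=b_{p^km}\in p^kW$ for all $k$. Thus
$t=1$, which proves uniqueness.

The kernel of $\partial\bmod p$ is the group of $p$th powers. Suppose that
$\sum c_i\,\partial\bar t_i=0$ in $\bar\F_p[[q]]$ is a shortest nontrivial
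relation among elements $\bar t_i$ that are $\F_p$-independent in $\bar\cU/p$,
with $c_1=1$. Taking $p$th roots of the coefficients of $q^{pm}$ gives
$\sum c_i^{1/p}\,\partial\bar t_i=0$. By minimality all $c_i$ lie in $\F_p$, a
contradiction. So the first map is injective. As $\bar\cU$ is torsion-free,
the second map is then injective on $\varpi$-torsion, hence injective.
\end{proof}

Let $h$ represent $x\in H^1(Y_1(M)_{\bar\Q},\mu_{p^n})$, and let $F/\Q_p$ be a
large enough finite extension. The ring $R_F=\cO_F[[q]][1/pq]$ is a principal
ideal domain with unit group $F^\times\times\cU(\cO_F)$. In the coordinate ring
of $Y_1(M)$, the ideal $(h)$ is a $p^n$th power. Taking $q$-expansions and
applying $\iota_p$, we can therefore write
\begin{equation}\label{eq:factor}
 h=c\,t\,w^{p^n},\qquad c\in F^\times,\quad t\in\cU(\cO_F),\quad w\in R_F .
\end{equation}
The class of $t$ modulo $p^n$th powers depends only on $x$. We denote it by
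$t(x)$, and its reduction by $\bar t(x)\in\bar\cU/p^n$. The formula
$\delta(x)=p^{-n}\partial\bar t(x)$ defines an $\cO$-linear map
\[
 \delta:\cH(M)\longrightarrow\bar\cU\otimes K/\cO
 \hookrightarrow(\breve K/\breve\cO)[[q]],
\]
compatible with change of level.

\begin{lemma}\label{lem:delta}
The constant term of $\delta(x)$ is $x(\mat1101)$. The map $\delta$ commutes
with $U_\ell$ and $V_d$, acting by \eqref{eq:UV}. If $\sigma\in\rG_{\Q_p}$ lifts
$\Frob_p^i$ with $i\geq0$, then $\delta(\sigma x)=\delta(U_p^ix)$.
\end{lemma}

\begin{proof}
The orders of $h$ and $t$ at $q=0$ agree modulo $p^n$, which gives the first
claim. The operators $U_\ell$, $V_d$ and $\sigma$ respect \eqref{eq:factor}.
For $\ell\neq p$, the operators $U_\ell$ and $V_d$ also preserve the condition
$b_{pm}=\varphi(b_m)$, so they commute with $\partial$. Finally, $U_pt$ reduces
to $\bar t(q^{1/p})^p$, which is obtained from $\bar t$ by applying Frobenius
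to the coefficients. Its image under $\partial$ is
$\sum\varphi(b_m)q^m=\sum b_{pm}q^m$.
\end{proof}

We use the following form of \cite[Theorem~1.0.1]{CDT}: a holomorphic modular
form of integral weight for a subgroup of finite index in $\mathrm{SL}_2(\Z)$,
with $q$-expansion in $\Z[[q]]$, is modular for a congruence subgroup.

\begin{thm}\label{thm:key}
Let $x\in\cH(M)$ be ordinary. If $\delta(\sigma x)=0$ for all
$\sigma\in\rG_\Q$, then $x=0$. In particular, $\delta$ is injective on the
ordinary classes on which $\rG_\Q$ acts through a given character.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lift}, we may expand $x$ in a $\Z_p$-basis of $\cO$ and
assume that $\cO=\Z_p$. Passing to a multiple, we may assume that $px=0$. Then
$U_p^kx=x$ for arbitrarily large $k$.

\emph{Step 1: $t(\sigma x)$ is trivial for all $\sigma\in\rG_\Q$.} Since
$\bar t(\sigma x)$ is trivial, $t(\sigma x)$ has a representative $t\equiv1$
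modulo a uniformizer $\varpi_F$ of a suitable field $F\ni\zeta_p$. If
$t=1+\varpi_F^av$ with $a\geq1$, then
\[
 U_pt\equiv1+\varpi_F^a\sum_{i\bmod p}v(\zeta_p^iq^{1/p})\equiv1
 \pmod{\varpi_F^{a+1}},
\]
because the sum is divisible by $p$. For large $k$, the series $U_p^kt$ is
thus congruent to $1$ modulo $p^2$, and is a $p$th power in $\cU(\cO_F)$.
Choosing $k$ with $U_p^k\sigma x=\sigma x$ proves the claim.

\emph{Step 2: $\ker x$ is a congruence subgroup.} Represent $x$ by a function
$h$ whose coefficients are algebraic integers. The root $y=h^{1/p}$ is
holomorphic on the upper half-plane, and its stabilizer in $\Gamma_1(M)$ is
$\ker x$. By Step~1, the order of $h$ at $\infty$ is divisible by $p$, so
$y\in E((q))$ for a number field $E$.

We claim that the coefficients of $y$ are bounded at each finite place $v$ of
$E$. If $v\mid p$, then $v$ is induced by some $\iota_p\circ\sigma$, and the
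claim follows from Step~1 and \eqref{eq:factor}. If $v\mid\ell\neq p$, there
is a factorization \eqref{eq:factor} in $\cO_{E_v}[[q]][1/\ell q]$ as well,
and the group $1+q\cO_{E_v}[[q]]$ is $p$-divisible. This proves the claim.
The Gauss norm is multiplicative on bounded series, so
$|y|_v=|h|_v^{1/p}\leq1$. Hence the coefficients of $y$ are algebraic
integers.

Each conjugate $\sigma y$ is a $p$th root of $\sigma h$, and so is invariant
under a subgroup of finite index. For $\beta\in\cO_E$ and large $m$, we may
therefore apply \cite{CDT} to $\Delta^m\,\mathrm{Tr}_{E/\Q}(\beta y)$, where
$\Delta$ is the discriminant form and the trace is taken coefficientwise.
Since $y$ is a linear combination of these traces, it is invariant under a
congruence subgroup.

\emph{Step 3: $x=0$.} Say that $x$ vanishes on $\Gamma(M'p^s)$, where
$p\nmid M'$ and $M\mid M'p^s$. Let $k\geq1$ satisfy $U_p^kx=x$. Put
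$\alpha_i=\mat1i0{p^k}$, where $i$ runs over representatives modulo $p^k$
divisible by $M'$. Then
\begin{equation}\label{eq:Up}
 x(\gamma)=\sum_ix(\alpha_i\gamma\alpha_{i'}^{-1}),\qquad
 \text{where }\alpha_i\gamma\in\Gamma_1(M)\alpha_{i'}.
\end{equation}
If $\gamma\equiv1\pmod{p^{s+k}}$, then $i'=i$, and the $p^k$ matrices in
\eqref{eq:Up} are congruent modulo $M'p^s$. So $x(\gamma)=0$. After increasing
$s$, we may thus assume that $x(\gamma)$ depends only on $\gamma\bmod p^s$.

Now apply \eqref{eq:Up} with $k>s$ to any $\gamma=\mat abcd$. Modulo $p^s$, the
$i$th matrix is upper triangular with first entry $a+ic$. Since
$x(\mat1101)=0$, the $i$th term depends only on $i\bmod p^s$. The sum is
therefore a multiple of $p^{k-s}$, and it vanishes.
\end{proof}

\subsection{Choice of lattices}\label{sec:lattices}
Fix a tame level $N$ and put $\cJ=\varinjlim_r\cJ(Np^r)$. The transition maps
are injective, for instance by Theorem~\ref{thm:key}. Let $g$ be an ordinary
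$p$-stabilized newform of tame level $N$, weight $k\geq2$ and nebentype
$\epsilon$. We also allow $g=f$, with $k=1$ and $\epsilon=\chi_1\chi_2$. Let
$\cJ[g]$ be the submodule on which $T_\ell$ (or $U_\ell$, if $\ell\mid Np$)
acts by $a_\ell(g)$ and $\langle d\rangle$ acts by $\epsilon(d)d^{k-2}$. Let
$A_g$ be its maximal divisible submodule, and put
\[
 T_g=\Hom_\cO(K/\cO,A_g),\qquad V_g=T_g\otimes K .
\]
By Hida's finiteness and control theorems \cite{Hida86,Hida88}, $\cJ[g]$ is
cofinitely generated over $\cO$, and for $k\geq2$ the space $V_g$ is the
two-dimensional representation attached to $g$. It is odd and absolutely
irreducible, and $\Frob_\ell$ has trace $a_\ell(g)$. We determine $V_f$ in
Section~\ref{sec:wt1}.

By Lemma~\ref{lem:delta} and the Hecke recursions,
$\delta(x)=\delta_1(x)\,g$ for $x\in\cJ[g]$, where $\delta_1(x)$ is the
coefficient of $q$ in $\delta(x)$. Put $A'_g=\ker(\delta|_{A_g})$ and
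$A''_g=A_g/A'_g$. We also write $\delta_1:T_g\to\breve\cO$ for the map on Tate
modules, and $T'_g$ for its kernel.

\begin{prop}\label{prop:line}
Suppose that $A_g\neq0$. Then $A'_g$ is divisible and contains no nonzero
$\rG_\Q$-stable submodule. It is stable under $\rG_{\Q_p}$, which acts on
$A''_g\simeq K/\cO$ through the unramified character sending $\Frob_p$ to
$a_p(g)$. The $\cO$-module $\delta_1(T_g)$ is generated by a unit of
$\breve\cO$.
\end{prop}

\begin{proof}
The $\varpi$-torsion of $\delta(A_g)$ is a subspace of $\bar\cU\otimes\F$
whose image in $\bar\F_p[[q]]$ consists of multiples of $g\bmod\varpi$. By
Lemma~\ref{lem:lift} it has dimension at most one. By Theorem~\ref{thm:key},
$A'_g$ contains no nonzero stable submodule. In particular it does not contain
$A_g[\varpi]$. Thus $A''_g\simeq K/\cO$ and $A_g[\varpi]\to A''_g[\varpi]$ is
surjective. This gives the divisibility of $A'_g$ and the last assertion. The
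action of $\rG_{\Q_p}$ is given by Lemma~\ref{lem:delta}.
\end{proof}

\begin{remark}
For $k\geq2$, $T'_g$ is the usual ordinary line. To compare with
\cite[Section~3.2]{SW}, note that the Pontryagin dual of $\cJ$ is the ordinary
cohomology $H$ of the tower $X_1(Np^r)$. So $T_g$ is dual to the torsion-free
quotient of the specialization of $H$ at $g$. A lattice of rank two is a twist
of its dual, and changing the model of the curve is also a twist. Hence $T_g$
is the lattice of \emph{loc.~cit.}, with torsion removed. Since $\delta_1$ is
invariant under inertia, it comes from the rank-one submodule $H_{sub}$ used
there, and the ordinary lines agree at $f$ as well.
\end{remark}

\section{Analytic Iwasawa invariants}\label{sec:analytic}

\subsection{The Mazur--Kitagawa measure}\label{sec:MK}
On modular symbols, $U_p$ sends $\{\alpha,\beta\}$ to
$\sum_i\{(\alpha+i)/p,(\beta+i)/p\}$. Let $e=\lim U_p^{k!}$. For $p\nmid a$ and
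fixed $n\geq1$, the class of the cusp $a/p^n$ on $X_1(M)$ depends only on $a$
modulo the $p$-part of $M$. It follows that $U_p^k$ sends the cusps $\infty$
and $a/p^n$ to divisors that tend to zero $p$-adically. Hence
$e\{\infty,a/p^n\}\in H_1(X_1(M),\Z_p)$.

Let $x\in\cJ(M)$ satisfy $U_px=\alpha x$ with $\alpha\in\cO^\times$. Define a
measure on $\Z_p^\times$, and its branches in $\Lambda\otimes K/\cO$, by
\[
 \nu_x(a+p^n\Z_p)=\alpha^{-n}\langle x,e\{\infty,a/p^n\}\rangle,\qquad
 \cL(x,\omega^j)=\int\omega^{-j}(a)\gamma_a^{-1}\,d\nu_x(a).
\]
The definition gives
\begin{equation}\label{eq:Vd}
 \cL(V_dx,\omega^j)=\omega^j(d)\gamma_d\,\cL(x,\omega^j).
\end{equation}
Let $t$ generate the part of $T_g$ on which complex conjugation acts by
$-(-1)^j$. The series $\cL(g,\omega^j)\in\Lambda$ for the period $t$ is defined
by $\cL(t\otimes b,\omega^j)=\cL(g,\omega^j)\otimes b$ for $b\in K/\cO$. This
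is the specialization of the Mazur--Kitagawa element \cite{Kitagawa}, with the
branch convention of \cite[Section~2]{SW}. For $k\geq2$ it is the usual
$p$-adic $L$-function of $g$ for a suitable period.

\subsection{Eisenstein classes}
Let $\chi_2$ be primitive of conductor $N_2$, and let $L=N_1p^r$, where
$p\nmid N_1N_2$ and $r\geq1$. Let $\Phi:(\Z/L\Z)^\times\to\bar\Q\cap\cO$ satisfy
$\Phi(-a)=\chi_2(-1)\Phi(a)$, and extend it by zero. For
$0\neq(\alpha,\beta)\in(\Q/\Z)^2$, with $0\leq\alpha<1$, consider the Siegel
function
\[
 \theta_{\alpha,\beta}=q^{B_2(\alpha)/2}
 \prod_{n\geq0}(1-e^{2\pi i\beta}q^{n+\alpha})
 \prod_{n\geq1}(1-e^{-2\pi i\beta}q^{n-\alpha}).
\]
We extend the Bernoulli polynomials periodically from $[0,1)$. For
$\gamma\in\mathrm{SL}_2(\Z)$, the function $\theta_v\circ\gamma$ equals
$\theta_{v\gamma}$ up to a root of unity of bounded order
\cite[Chapter~2]{KL}. Hence a power of
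$h_{a,k}(z)=\theta_{a/L,\,k/N_2}(Lz)$ is a unit on $Y_1(LN_2)$, and
$\langle d\rangle$ sends $h_{a,k}$ to $h_{a/d,\,kd}$ up to a constant. Put
\begin{equation}\label{eq:EPhi}
\begin{split}
 E_\Phi&=-\frac1{2\tau(\chi_2^{-1})}\sum_{a\bmod L}\ \sum_{k\bmod N_2}
 \Phi(a)\chi_2^{-1}(k)\,q\frac{d}{dq}\log h_{a,k}\\
 &=c_0+\sum_{m,n\geq1}m\Phi(m)\chi_2(n)q^{mn}.
\end{split}
\end{equation}
This is a holomorphic form of weight two, and $c_0=0$ unless $\chi_2=\one$.

Let $E=\sum_dc_dV_dE_\Phi$ be a finite sum over $d\geq1$ prime to $p$, with
$c_d\in\bar\Q\cap\cO$. Let $M\geq5$ be divisible by all the $dLN_2$. For
$b\in K$, let $[bE]\in\cH(M)$ be the class
$\gamma\mapsto b\int_z^{\gamma z}E\,dz\bmod\cO$.

\begin{lemma}\label{lem:eis}
The group $\rG_\Q$ acts on $[bE]$ through $\chi_2$, and $U_p$ acts by
$\chi_2(p)$. Moreover $\delta[bE]=bE$. If $E\in\cO[[q]]$, then all periods of
$E\,dz$ on $Y_1(M)$ lie in $\cO$.
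\end{lemma}

\begin{proof}
By \eqref{eq:EPhi}, $[bE]$ is a combination of Kummer classes of units. An
automorphism raising $\zeta_{N_2}$ to the power $i$ sends $h_{a,k}$ to
$h_{a,ik}$, which gives the Galois action. The $q$-expansion shows that
$U_pE=\chi_2(p)E$. Apart from a power of $q$, each $h_{a,k}$ that occurs is a
product of factors $1-\zeta q^m$ with $p\nmid m$ and $\zeta^{N_2}=1$. So its
powers in $\cU(W)$ are lifts of the kind in Lemma~\ref{lem:lift}, and
$\delta[bE]=bE$. If $E\in\cO[[q]]$, then $\delta[E]=0$, and
Theorem~\ref{thm:key} gives $[E]=0$.
\end{proof}

\begin{prop}\label{prop:symbols}
Let $\chi_1$ be primitive of conductor $N_1$ or $N_1p$, of parity opposite to
that of $\chi_2$. Let $b\in\cO$ divide $p^r$, and suppose that
$\Phi(a)\equiv\chi_1(a)a^{-1}\pmod b$ for all $a$ prime to $L$. Suppose that
$E\in\cO[[q]]$ and that $x=[b^{-1}E]$ lies in $\cJ(M)$. If $\chi_2\omega^j$ is
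odd, then
\[
 \cL(x,\omega^j)\equiv b^{-1}\Bigl(\sum_dc_d\,\omega^j(d)\gamma_d\Bigr)
 \cG_j(\chi_1,\chi_2)\pmod{\Lambda_{(\varpi)}}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:eis}, $bx=0$. So $\cL(x,\omega^j)$ is represented by
$b^{-1}P$ for some $P\in\Lambda$. Let $\psi$ run over the characters of
conductor $p^n$ whose tame part is $\omega^j$, and put $X_\psi=\psi(u)-1$. We
write $\approx$ for an equality whose error has valuation at least
$v_p(b)-o(1)$ as $n\to\infty$. For nonzero $Q$ in the fraction field of
$\Lambda$, Weierstrass preparation shows that $v_p(Q(X_\psi))$ tends to
$\mu(Q)v_p(\varpi)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
 P(X_\psi)\approx C_\psi\,\frac{\psi(N_2)}{2\tau(\chi_2^{-1})}\,
 L_p(1,\chi_1\psi)\,L(0,\chi_2^{-1}\psi^{-1}),
\end{equation}
where $C_\psi=\sum c_d\psi(d)$. Indeed, the two $L$-values are the values at
$X_\psi$ of the two series in \eqref{eq:G}. In particular their valuations
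are $o(1)$.

Choose a prime $\ell\equiv1\pmod M$, and put
$\mathcal D=(V_\ell-\ell)(V_\ell-\ell^{-1})$. The constant term of $V_\ell^iE$
at $\infty$ is $\ell^i$ times that of $E$. At $a/p^n$ it is $\ell^{-i}$ times
that of $E$, because $\ell^ia/p^n$ and $a/p^n$ are $\Gamma_1(M)$-equivalent.
Thus $\mathcal DE\,dz$ is holomorphic on the curve $Y'$ obtained from
$Y_1(M\ell^2)$ by adding these cusps. If $p^n\nmid M$, the chain
\[
 Z_\psi=\sum_{a\in(\Z/p^n\Z)^\times}\psi^{-1}(a)\{\infty,a/p^n\}
\]
has zero boundary on $Y'$. It is therefore homologous on $Y'$ to a cycle on
$Y_1(M\ell^2)$ with coefficients in $\Z[\psi]$. We pair it with
$\mathcal Dx=[b^{-1}\mathcal DE]$. By \eqref{eq:Vd} and the Mellin transform,
\begin{align*}
 D_\psi\,\chi_2(p)^nP(X_\psi)&\equiv\int_{Z_\psi}\mathcal DE\,dz
 \pmod{b\bar\Z_p},\\
 \int_{Z_\psi}\mathcal DE\,dz&=D_\psi C_\psi\,\frac{\tau(\psi^{-1})}{2\pi i}\,
 L(0,\Phi\psi)\,L(1,\chi_2\psi).
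\end{align*}
Here $L(s,\Phi\psi)=\sum\Phi(m)\psi(m)m^{-s}$, and
$D_\psi=(\psi(\ell)-\ell)(\psi(\ell)-\ell^{-1})$ has valuation $o(1)$. The
character $\chi_2\psi$ is odd and primitive, and
$\tau(\chi_2\psi)=\chi_2(p)^n\psi(N_2)\tau(\chi_2)\tau(\psi)$. The functional
equation gives
\[
 \frac{\tau(\psi^{-1})}{2\pi i}\,L(1,\chi_2\psi)
 =\frac{\chi_2(p)^n\psi(N_2)}{2\tau(\chi_2^{-1})}\,
 L(0,\chi_2^{-1}\psi^{-1}).
\]

It remains to check that $L(0,\Phi\psi)\approx L_p(1,\chi_1\psi)$. Let $\beta$
be the Bernoulli measure on $\varprojlim_n(\Z/N_1p^n\Z)^\times$ regularized
by $\ell$; it is $\Z_p$-valued. Its definition and
\cite[Theorem~12.2]{Washington} give, since $\ell\equiv1\pmod L$,
\begin{align*}
 \int\Phi(a)\psi(a)\,d\beta&=-(1-\ell\psi(\ell))\,L(0,\Phi\psi),\\
 \int\chi_1(a)a^{-1}\psi(a)\,d\beta&=-(1-\psi(\ell))\,L_p(1,\chi_1\psi).
\end{align*}
The integrals are congruent modulo $b$. The factors $1-\ell\psi(\ell)$ and
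$1-\psi(\ell)$ are also congruent modulo $b$, and have valuation $o(1)$. This
proves \eqref{eq:goal}.
\end{proof}

\subsection{The weight-one factorization}\label{sec:wt1}
Let $\chi_1,\chi_2$ and $f$ be as in \eqref{eq:f}. For $r\geq1$, choose an odd
function $\phi_r:(\Z/p^r\Z)^\times\to\Z$ with $a\phi_r(a)\equiv1\pmod{p^r}$.
Put $\Phi=\chi_1\phi_r$ and $E_r=E_\Phi$. This form has level $Np^r$, and its
nonconstant coefficients are congruent to those of $f$ modulo $p^r$. The
hypothesis $\chi_1(p)=\chi_2(p)$ enters through the following lemma.

\begin{lemma}\label{lem:cuspidal}
The period of $E_r\,dz$ around every cusp of $X_1(Np^r)$ is divisible by $p^r$.
\end{lemma}

\begin{proof}
Let $s/t$ be a cusp in lowest terms. Write $\gcd(L,t)=e'p^i$ with $p\nmid e'$,
and put $D=e'N_2$. The transformation law of Siegel functions shows that the
constant term of $q\frac d{dq}\log h_{a,k}$ at $s/t$ is
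\[
 \frac{(e'p^i)^2}{2L}\,B_2\Bigl(\frac{asN_2+kt}{Dp^i}\Bigr).
\]
The $p$-part of the width of the cusp is $p^{r-i}$. By the Chinese remainder
theorem, the period is therefore a unit times
\[
 \Sigma=p^i\sum_{y\bmod Dp^i}G(y)H(y)B_2\bigl(y/(Dp^i)\bigr),
\]
where
\[
 G(y)=\sum_{\substack{a\bmod N_1,\ k\bmod N_2\\ asN_2+kt\equiv y\ (D)}}
 \chi_1(a)\chi_2^{-1}(k),\qquad
 H(y)=\sum_{\substack{a\in(\Z/p^r\Z)^\times\\ asN_2\equiv y\ (p^i)}}\phi_r(a).
\]
The function $G$ on $\Z/D\Z$ is odd, so its values sum to zero. Also
$G(py)=G(y)$, since $\chi_1(p)=\chi_2(p)$.

If $i=0$, then $H=0$ because $\phi_r$ is odd. Suppose that $i\geq1$, so that
$p\nmid s$. Then $H(y)=0$ for $p\mid y$. For $p\nmid y$, the terms of $H(y)$
run modulo $p^r$ through the residue class of $sN_2/y$ modulo $p^i$. As $p$ is
odd, this gives $yH(y)\equiv sN_2p^{r-i}\pmod{p^r}$.

Write $y=y_0+p^iy_1$ with $0<y_0<p^i$ and $0\leq y_1<D$. Then
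\[
 p^iB_2\bigl(y/(Dp^i)\bigr)\in\frac{2y_0y_1}{D^2}
 +(\text{a function of }y_0)+p^i\Z_p .
\]
The middle term contributes nothing to $\Sigma$, since $\sum_{y_1}G(y)=0$. The
last contributes a multiple of $p^r$. Using $\sum_{y_1}G(y)=0$ again, we
may replace $y_1/D$ by $B_1(y/(Dp^i))$, and we obtain
\[
 \Sigma\equiv\frac{2sN_2p^{r-i}}{D}\sum_{y\bmod Dp^i,\ p\nmid y}
 G(y)B_1\bigl(y/(Dp^i)\bigr)\pmod{p^r}.
\]
By the distribution relation for $B_1$, the last sum equals
$\sum_{y\bmod D}(G(y)-G(py))B_1(y/D)$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:cuspidal}, $E_r\equiv f\pmod{p^r}$, and the class
$x_r=[p^{-r}E_r]$ lies in $\cJ(Np^r)$. The group $\rG_\Q$ acts on it through
$\chi_2$, and $\delta(x_r)=p^{-r}f$. By Theorem~\ref{thm:key}, identities
between classes with character $\chi_2$ can be checked after applying
$\delta$. Thus $p^rx_r=0$ and $px_{r+1}=x_r$. Next,
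\[
 \langle d\rangle E_r=\chi_2(d)E_{\Phi(d\,\cdot)}
 \equiv\chi_1\chi_2(d)d^{-1}f\pmod{p^r},
\]
where the constant term is again covered by Lemma~\ref{lem:cuspidal}. So
$\langle d\rangle x_r=\chi_1\chi_2(d)d^{-1}x_r$. Lemma~\ref{lem:delta} then
shows that $x_r\in\cJ[f]$. The sequence $(x_r)$ defines $e_2\in T_f$, with
character $\chi_2$ and $\delta_1(e_2)=1$. Interchanging the characters gives
$e_1$.

By Proposition~\ref{prop:line}, $\delta_1(V_f)=K$ and $\delta_1$ is injective
on each eigenspace of $\rG_\Q$. So the $\chi_i$-eigenspace of $V_f$ is $Ke_i$.
We claim that $V_f=Ke_1\oplus Ke_2$. By \eqref{eq:ES} and Chebotarev's theorem,
\begin{equation}\label{eq:CH}
 (\sigma-\chi_1(\sigma))(\sigma-\chi_2(\sigma))=0\quad\text{on }V_f
 \qquad(\sigma\in\rG_\Q).
\end{equation}
Let $F$ be the field cut out by the two characters. Then $\rG_F$ acts
unipotently, so by Kolchin's theorem the constituents of $V_f$ are characters
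of $\Gal(F/\Q)$. By \eqref{eq:CH} each is $\chi_1$ or $\chi_2$, since a group
is not the union of two proper subgroups. If the claim fails, we may thus
assume by symmetry that there is $v\notin Ke_1\oplus Ke_2$ with
\[
 \sigma v=\chi_1(\sigma)\bigl(v+b_1(\sigma)e_1+b_2(\sigma)e_2\bigr).
\]
Here $b_1$ is a homomorphism and $b_2$ is a cocycle with values in
$K(\chi_2\chi_1^{-1})$. By \eqref{eq:CH}, $b_1$ vanishes wherever
$\chi_1\neq\chi_2$, so $b_1=0$. For $\sigma\in\rG_{\Q_p}$ we have
$\delta_1(\sigma v)=\chi_1(\sigma)\delta_1(v)$, so $b_2(\sigma)=0$. The
restriction of $b_2$ to $\rG_F$ is equivariant under conjugation, and hence
vanishes on all decomposition groups above $p$. A continuous homomorphism
$\rG_F\to K$ is unramified outside $p$. As the class group of $F$ is finite,
$b_2$ vanishes on $\rG_F$, and so is a coboundary. Adding a multiple of $e_2$
to $v$ then gives a $\chi_1$-eigenvector outside $Ke_1$. This contradiction
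proves the claim.

Complex conjugation splits $T_f$, and each $e_i$ is primitive because
$\delta_1(e_i)=1$. Therefore $T_f=\cO e_1\oplus\cO e_2$ and
$T'_f=\cO(e_1-e_2)$. Finally, Proposition~\ref{prop:symbols} with $E=E_r$ and
$b=p^r$ gives $\cL(f,\omega^j)\equiv\cG_j(\chi_1,\chi_2)$ modulo
$p^r\Lambda_{(\varpi)}$. Since $r$ is arbitrary, the two series are equal.
\end{proof}

\subsection{Analytic invariants in higher weight}
\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $x$ generate the submodule $\F(\chi_2)$ in \eqref{eq:res}. By
Proposition~\ref{prop:line}, this line maps isomorphically onto
$A''_g[\varpi]$. So $\chi_2$ is unramified at $p$, and
$\chi_2(p)\equiv a_p(g)\pmod\varpi$. Since $\chi_2(-1)=-(-1)^j$, we have
$x=t\otimes\varpi^{-1}$ for a period $t$ as in Section~\ref{sec:MK}. For $K$
large enough, we can scale $t$ so that $\delta(x)=\varpi^{-1}g$.

Let $N_1$ be the prime-to-$p$ conductor of $\chi_1$. Take $L=N_1p$ and
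$\Phi=\chi_1\omega^{-1}$. Let $S$ be a nonempty finite set of primes
containing the prime divisors of $N$, with $p\notin S$. Let $P_\ell(Z)$ be the
Euler polynomial of $g$ at $\ell$, and let
$Q_\ell(Z)=(1-\ell\Phi(\ell)Z)(1-\chi_2(\ell)Z)$ be that of $E_\Phi$. Put
\[
 x'=\prod_{\ell\in S}P_\ell(\ell^{-1}V_\ell)\,x,\qquad
 E=\prod_{\ell\in S}Q_\ell(\ell^{-1}V_\ell)\,E_\Phi .
\]
These operators remove the coefficients of positive index not prime to $S$.
The constant term of $E$ vanishes: either $c_0=0$, or $\chi_2=\one$ and
$1-\ell^{-1}V_\ell$ kills $c_0$. The Euler polynomials of $g$ and $E_\Phi$ are
congruent modulo $\varpi$ at all primes not dividing $N$, including $p$. Hence
$E\in\cO[[q]]$ and $\delta(x')=\varpi^{-1}E$. Both $x'$ and $[\varpi^{-1}E]$
are ordinary with character $\chi_2$, so they are equal by
Theorem~\ref{thm:key}.

Proposition~\ref{prop:symbols} with $b=\varpi$, together with \eqref{eq:Vd},
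now gives
\[
 \cL(g,\omega^j)\prod_{\ell\in S}P_\ell(z_\ell)\equiv
 \cG_j(\chi_1,\chi_2)\prod_{\ell\in S}Q_\ell(z_\ell)
 \pmod{\varpi\Lambda_{(\varpi)}}.
\]
All the Euler factors are nonzero modulo $\varpi$. Those with $\ell\nmid N$
cancel, and $Q_\ell(z_\ell)/P_\ell(z_\ell)\equiv\cE_\ell$ for $\ell\mid N$.
\end{proof}

The analytic assertions of Theorem~\ref{thm:C}(2) follow from this congruence
and \cite{FW}, since the substitution $X\mapsto Y$ preserves $\mu$ and
$\lambda$.

\section{Selmer groups}\label{sec:selmer}

\subsection{Definition of Selmer groups}
Keep a set $S$ as above. Let $\Q_S$ be the maximal extension of $\Q$
unramified outside $S\cup\{p,\infty\}$, and put $\rG=\Gal(\Q_S/\Q_\infty)$. Let
$\mathrm D\supset\mathrm I$ be the absolute Galois group of $\Q_{\infty,p}$ and
its inertia subgroup. We let $\Gamma$ act contragrediently on Pontryagin duals,
and write $\ch(M)=\Char_\Lambda M^\vee$ for a cotorsion $\Lambda$-module $M$.

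A \emph{pair} $\bB=(B,B')$ consists of a cofinitely generated $\cO$-module $B$
with a continuous action of $\Gal(\Q_S/\Q)$, and a $\rG_{\Q_p}$-stable
submodule $B'$. Put $B''=B/B'$ and
$H_S(B)=\prod_{\ell\in S}\prod_{v\mid\ell}H^1(\Q_{\infty,v},B)$. Define
\[
 \Sel(\bB)=\ker\bigl(H^1(\rG,B)\to H^1(\mathrm I,B'')\times H_S(B)\bigr).
\]
The strict group $\Sel^{\st}(\bB)$ is defined with $\mathrm D$ in place of
$\mathrm I$. Unramified classes vanish over $\Q_{\infty,v}$ for $v\nmid p$. So
for $\bA_{g,j}=(A_g,A'_g)\otimes\omega^j$ these are Greenberg's groups
$\Sel(\Q_\infty,A_{g,j})$ and $\Sel^{\st}(\Q_\infty,A_{g,j})$, as in \cite{SW}.

If $B$ is divisible, with associated representation $V$, then by
\cite[Proposition~2.4]{GV} the module $H_S(B)$ is cofinitely generated over
$\cO$, and $\ch H_S(B)$ is generated by
\begin{equation}\label{eq:P}
 \cP(B)=\prod_{\ell\in S}
 \det\bigl(1-\ell^{-1}\gamma_\ell\Frob_\ell\mid V_{I_\ell}\bigr).
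\end{equation}

\subsection{An Euler characteristic}
Let $\tH^i(\bB)$ be the cohomology of the mapping fibre of
$C^\bullet(\rG,B)\to C^\bullet(\mathrm D,B'')$. By Shapiro's lemma these groups
are $\Lambda$-modules, and they fit into an exact sequence
\[
 \cdots\to\tH^i(\bB)\to H^i(\rG,B)\to H^i(\mathrm D,B'')
 \to\tH^{i+1}(\bB)\to\cdots .
\]
A short exact sequence of pairs gives a long exact sequence of the groups
$\tH^i$. The groups $\tH^1(\bB)$, $\Sel(\bB)$ and $\Sel^{\st}(\bB)$ differ by
modules that are cofinitely generated over $\cO$. Put
\[
 Z(\bB)=\{t\in\Hom_{\rG}(B,\mu_{p^\infty}):t(B')=0\}.
\]

\begin{lemma}\label{lem:euler}
Suppose that $B$ and $B'$ are divisible and that $\tH^1(\bB)$ is
$\Lambda$-cotorsion. Suppose that $B''$ and the minus part of $B$ under complex
conjugation have the same $\cO$-corank $d\leq1$. Then $\tH^i(\bB)=0$ for
$i\geq2$, and
\begin{gather}
 \mathrm e(\bB):=\frac{\ch\tH^1(\bB)}{\ch\tH^0(\bB)}
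 =\frac{\cP(B)\cdot\ch\Sel(\bB)}{\ch H^0(\rG,B)\cdot\Char_\Lambda Z(\bB)},
 \label{eq:euler}\\
 \ch\Sel(\bB)=\ch\Sel^{\st}(\bB)\cdot\ch H^0(\mathrm D,B'').
 \label{eq:strict}
\end{gather}
\end{lemma}

\begin{proof}
By \cite[Propositions~1, 3 and~4]{Gr89}, $H^2(\rG,B)$ is $\Lambda$-cofree and
\[
 \corank_\Lambda H^1(\rG,B)-\corank_\Lambda H^2(\rG,B)=d
 =\corank_\Lambda H^1(\mathrm D,B'').
\]
The kernel $\mathcal K$ of $\rho:H^1(\rG,B)\to H^1(\mathrm D,B'')$ is cotorsion
by hypothesis. So $H^2(\rG,B)=0$, and the cokernel $C$ of
$H^1(\rG,B)\to H^1(\mathrm D,B'')\times H_S(B)$ is cotorsion.

Write $B^*=\Hom(B,\mu_{p^\infty})$. The group $\mathrm D$ has $p$-cohomological
dimension one. Poitou--Tate duality therefore identifies $C^\vee$ with the
kernel of
\[
 H^1_{\mathrm{Iw}}(\Q_\infty,B^*)\longrightarrow
 H^1_{\mathrm{Iw}}(\Q_{\infty,p},(B')^*).
\]
For a lattice $T$, the $\Lambda$-torsion submodule of
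$H^1_{\mathrm{Iw}}(\Q_\infty,T)$ consists of the inflated classes
$\varprojlim_nH^1(\Gamma^{p^n},T^{\rG})=T^{\rG}$ \cite{PerrinRiou}. At any
finite prime, inflation embeds the local invariants of $T$ in local Iwasawa
cohomology in the same way, compatibly with restriction. Since $C^\vee$ is
torsion, we conclude that $C^\vee=Z(\bB)$, and that no nonzero element of
$C^\vee$ is locally trivial at a prime of $S$. As $S\neq\emptyset$, the latter
statement means by duality that $\rho$ is surjective. So $\tH^i(\bB)=0$ for
$i\geq2$, and we have exact sequences
\begin{gather*}
 0\to\tH^0(\bB)\to H^0(\rG,B)\to H^0(\mathrm D,B'')\to\tH^1(\bB)
 \to\mathcal K\to0,\\
 0\to\Sel^{\st}(\bB)\to\mathcal K\to H_S(B)\to C\to0,\\
 0\to\Sel^{\st}(\bB)\to\Sel(\bB)\to
 H^1(\mathrm D/\mathrm I,(B'')^{\mathrm I})\to C.
\end{gather*}
The last map is zero. Indeed, if $C\neq0$, then $\mathrm I$ acts on $B''$
through $\omega$, and $(B'')^{\mathrm I}=0$. The groups $H^0(\mathrm D,B'')$ and
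$H^1(\mathrm D/\mathrm I,(B'')^{\mathrm I})$ are the kernel and cokernel of
$\Frob_p-1$ on $(B'')^{\mathrm I}$, so they have the same characteristic ideal.
The third sequence now gives \eqref{eq:strict}, and the first two give
\eqref{eq:euler}.
\end{proof}

\subsection{Dirichlet characters}
Let $\xi$ be a primitive character unramified outside $S\cup\{p\}$, of
conductor not divisible by $p^2$. Put $B_\xi=(K/\cO)(\xi)$. Let
$\bB_\xi=(B_\xi,B_\xi)$ if $\xi$ is even, and $\bB_\xi=(B_\xi,0)$ if $\xi$ is
odd.

\begin{lemma}\label{lem:characters}
The groups $\tH^i(\bB_\xi)$ are cofinitely generated over $\cO$, and
\[
 \mathrm e(\bB_\xi)=
 \begin{cases}
 \cP(B_\xi)\,G_\xi(X)\Lambda&\text{if $\xi$ is even},\\
 \cP(B_\xi)\,G_{\xi^{-1}\omega}(Y)\Lambda&\text{if $\xi$ is odd}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Let $F$ be the field cut out by $\xi$; it is linearly disjoint from
$\Q_\infty$. Let $\mathfrak X$ be the $p$-ramified Iwasawa module of
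$F\Q_\infty$ if $\xi$ is even, and the unramified one if $\xi$ is odd. By
\cite{FW} it is finitely generated over $\Z_p$. The restriction map
$\Sel(\bB_\xi)\to\Hom_{\Gal(F/\Q)}(\mathfrak X,B_\xi)$ has finite kernel. Its
cokernel is killed by $[F:\Q]$, and so is finite too. This proves the first
assertion, even if $p$ divides the order of $\xi$.

For $\xi\neq\one,\omega$, the abelian main conjecture (\cite{MW};
\cite[Theorems~1.2 and~1.3]{Wiles}) shows that $\ch\Sel(\bB_\xi)$ is generated
by $G_\xi(X)$ or by $G_{\xi^{-1}\omega}(Y)$, respectively. The denominator on
the right of \eqref{eq:euler} is then trivial. For $\xi=\one$ and $\xi=\omega$,
the $\xi$-part of $\mathfrak X$ is zero, and this denominator is $(X)$ and
$(1+X-u)=(Y)$, respectively. Since $XG_\one(X)$ is a unit, the formula holds
in these cases as well.
\end{proof}

\section{Algebraic invariants and main conjectures}\label{sec:algebraic}
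In this section $\xi_i=\chi_i\omega^j$, with $\xi_1$ even and $\xi_2$ odd.

\subsection{Weight one}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, the line $\cO e_2$ is a complement to $T'_f$. So there
is an exact sequence of pairs
\[
 0\longrightarrow\bB_{\xi_2}\longrightarrow\bA_{f,j}
 \longrightarrow\bB_{\xi_1}\longrightarrow0 .
\]
It follows that $\tH^1(\bA_{f,j})$ is cotorsion, and that
$\mathrm e(\bA_{f,j})=\mathrm e(\bB_{\xi_1})\,\mathrm e(\bB_{\xi_2})$. As $V_f$
is split, $\cP(A_{f,j})=\cP(B_{\xi_1})\cP(B_{\xi_2})$. The line $T'_f$ and its
complex conjugate span $T_f$, so $Z(\bA_{f,j})=0$. Lemmas~\ref{lem:euler}
and~\ref{lem:characters} and Theorem~\ref{thm:A} now give
\[
 \ch\Sel(\Q_\infty,A_{f,j})=\cL(f,\omega^j)\cdot\ch H^0(\rG,A_{f,j}).
\]
The last factor is $(X)$ if $\xi_1=\one$, and is trivial otherwise. If
$\xi_1=\one$, then $j=0$ and $a_p(f)=1$, so $\rG_{\Q_p}$ acts trivially on
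$A''_f$. The assertion on the strict Selmer group then follows from
\eqref{eq:strict}.
\end{proof}

\subsection{Higher weight}
\begin{proof}[Proof of Theorem~\ref{thm:C}(2),(3)]
Let $\bB$ be a pair of divisible modules. The exact sequence
$0\to\bB[\varpi]\to\bB\to\bB\to0$ shows that all $\tH^i(\bB)$ are cofinitely
generated over $\cO$ if and only if all $\tH^i(\bB[\varpi])$ are finite. In
that case
\begin{equation}\label{eq:count}
 \sum_i(-1)^{i+1}\corank_\cO\tH^i(\bB)
 =\sum_i(-1)^{i+1}\dim_\F\tH^i(\bB[\varpi]).
\end{equation}
Under the hypotheses of Lemma~\ref{lem:euler}, the left side is
$\lambda(\mathrm e(\bB))$.

By Proposition~\ref{prop:line}, the line $\F(\chi_2)$ in \eqref{eq:res} is a
complement to $A'_g[\varpi]$. So there is an exact sequence of pairs
\[
 0\longrightarrow\bB_{\xi_2}[\varpi]\longrightarrow\bA_{g,j}[\varpi]
 \longrightarrow\bB_{\xi_1}[\varpi]\longrightarrow0 .
\]
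By Lemma~\ref{lem:characters}, the outer pairs have finite cohomology. Hence so
does the middle one, and $\Sel(\Q_\infty,A_{g,j})$ is cofinitely generated
over $\cO$. In other words, it is cotorsion with $\mu^{\alg}(g,j)=0$. The right
side of \eqref{eq:count} is additive, so
\[
 \lambda(\mathrm e(\bA_{g,j}))
 =\lambda(\mathrm e(\bB_{\xi_1}))+\lambda(\mathrm e(\bB_{\xi_2})).
\]
Since $V_g$ is absolutely irreducible, $H^0(\rG,A_{g,j})$ is finite and
$Z(\bA_{g,j})=0$. By local-global compatibility,
$\cP(A_{g,j})=\prod_{\ell\in S}P_\ell(z_\ell)$. Therefore
\[
 \cP(B_{\xi_1})\cP(B_{\xi_2})/\cP(A_{g,j})\equiv\prod_{\ell\mid N}\cE_\ell
 \pmod{\varpi\Lambda_{(\varpi)}},
\]
and Lemmas~\ref{lem:euler} and~\ref{lem:characters} give the formula
\eqref{eq:lambda} for $\lambda^{\alg}(g,j)$. This proves (2).

If $g$ comes from level prime to $p$, the left side of \eqref{eq:MC} divides
the right side in $\Lambda[1/p]$ by \cite[Theorem~17.4]{Kato}. The two sides
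have the same $\mu$- and $\lambda$-invariants, so they are equal.
\end{proof}

\begin{remark}\label{rem:minimal}
Let $g$ be residually reducible and let $j$ be arbitrary. If some stable
lattice has cotorsion Selmer group with $\mu=0$ on the $j$th branch, then so
does $T_g$. Indeed, up to homothety that lattice corresponds to $A_{g,j}/C$
for a finite cyclic stable submodule $C$. By Proposition~\ref{prop:line}, $C$
meets the ordinary line trivially, so the kernel of the map of pairs is
$(C,0)$. By Lemma~\ref{lem:characters}, $\tH^1(\F(\xi),0)$ is finite for $\xi$
of either parity. Hence $\tH^1(C,0)$ is finite, and the map on $\tH^1$ has
finite kernel.
\end{remark}

\appendix
\section{Arithmetic criteria for residual splitting}

Part (1) of the following proposition is close to the construction by Maksoud
\cite{Maksoud} of an ordinary line in generic position when the
$\chi^{\pm1}$-parts of $A'_F$ vanish. Here it concerns the cohomological
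lattice itself, and one eigenspace at a time.

\begin{prop}\label{prop:criteria}
Let $g$ be an ordinary $p$-stabilized newform of weight $k\geq2$ and tame
level $N$, such that $A_g[\varpi]$ has constituents $\eta_1$ and $\eta_2$ of
dimension one.
\begin{enumerate}
\item Suppose that $\eta=\eta_1\eta_2^{-1}$ is ramified at every prime dividing
$N$, and let $F$ be the field it cuts out. If $(A'_F)^{(\eta)}=0$, then
$A_g[\varpi]$ contains $\F(\eta_2)$.
\item If $g$ has complex multiplication, then $A_g[\varpi]$ is split.
\item Let $f$ be as in \eqref{eq:f}, of tame level $N$. There is an integer $a$,
depending only on $f$, such that $A_g[p]=A_f[p]$ whenever the Hecke and
diamond eigenvalues of $g$ and $f$ are congruent modulo $p^{a+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Otherwise $A_g[\varpi]$ is a nonsplit extension with submodule
$\F(\eta_1)$, and defines a nonzero class in $H^1(\Q,\F(\eta))$. By
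Proposition~\ref{prop:line}, the line $A'_g[\varpi]$ splits it at $p$. For
$\ell\mid N$ we have $H^1(\Q_\ell,\F(\eta))=0$, since $\eta$ is ramified at
$\ell$. As $p\nmid[F:\Q]$, the class restricts to a nonzero equivariant
homomorphism $A'_F\to\F(\eta)$, a contradiction.

(2) The prime $p$ splits in the field $F$ of complex multiplication, because
$g$ is ordinary. The two characters of $\rG_F$ on $V_g$ are distinct on
$\rG_{\Q_p}$, so $T'_g$ is stable under $\rG_F$. By
Proposition~\ref{prop:line}, $T'_g$ and its conjugate span $T_g$. Thus
$A_g[\varpi]$ is induced from a character of $\rG_F$, and is semisimple
because $p$ is odd.

(3) Let $p^a$ kill the finite module $\cJ[f]/A_f$. This property is unaffected
by enlarging $K$. The congruence gives $A_g[p^{a+1}]\subset\cJ[f]$, so
$A_g[p]=p^aA_g[p^{a+1}]\subset A_f[p]$. Both modules have the same order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
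The constituents of $A_g[\varpi]$ are $\one$ and $\chi^{-1}$. For $\ell\mid N$
we have $\chi(\ell)=0$ and $a_\ell(g)\equiv1$, so $\cE_\ell\equiv1$.
Theorem~\ref{thm:C} applies to even $j$ if $\F(\chi^{-1})$ is a submodule, and
to odd $j$ if $\F(\one)$ is one. At least one of these occurs, which gives
(1). Parts (2) and (3) follow from Proposition~\ref{prop:criteria} and
Theorem~\ref{thm:A}.
\end{proof}

We end with the example announced in Remark~\ref{rem:limits}.

\begin{prop}\label{prop:example}
Let $p=5$, let $\chi$ be the quadratic character of conductor $4$, and let
$m\geq1$. For infinitely many primes $\ell\equiv1\pmod{4\cdot5^m}$, there is
an ordinary newform of level $4\ell$ and nebentype $\chi$ whose
$5$-stabilization $g$ has the following properties. Its residual constituents
are $\one$ and $\chi$, which agree on $\rG_{\Q_5}$, and
\[
 \Sel(\Q_\infty,A_{g,2})=0 .
\]
On the other hand, the right side of \eqref{eq:lambda} for $j=2$ and
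$(\chi_1,\chi_2)=(\one,\chi)$ is at least $5^{m-1}$.
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $\ell$.} The field $F=\Q(\mu_{20})$ has class
number one. For a character $\xi$ of $\Gal(F/\Q)$, let $H(\xi)$ be the group
of classes in $H^1(\Q,\F_5(\xi))$ that are unramified outside $5$. By Kummer
theory it is the $\omega\xi^{-1}$-part of $\cO_F[1/5]^\times\otimes\F_5$. The
unit theorem shows that $H(\omega^2)=0$, and that $H(\chi\omega)$,
$H(\chi\omega^2)$ and $H(\omega^{-1})$ are one-dimensional. Let
$\varepsilon_1,\varepsilon_2,\varepsilon_3$ be generators of these three
groups, with $\varepsilon_1$ the class of $(2+i)/(2-i)$. The extensions of $F$
that they define, together with $F(\mu_{5^m})$, are linearly disjoint, because
$\Gal(F/\Q)$ acts on their Galois groups by distinct characters. So there are
infinitely many $\ell\equiv1\pmod{4\cdot5^m}$ at which $\varepsilon_1$ is
locally trivial while $\varepsilon_2$ and $\varepsilon_3$ are not.

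\emph{Step 2: the form $g$.} Let $k=5^n$, and put
\[
 E=\tfrac12L(1-k,\chi)+\sum_{t\geq1}\sum_{d\mid t}\chi(d)d^{k-1}q^t
 \in\Z_5[[q]].
\]
The eigenform $E^*=E(z)-E(\ell z)$ has constant term $0$ or
$\pm\frac12(1-\ell^{-k})L(1-k,\chi)$ at each cusp. So it is cuspidal modulo
$5^n$, and is the reduction of a form in $S_k(\Gamma_1(4\ell),\Z_5)$
\cite[Section~12.3]{DI}. This gives a homomorphism $\mathbb T\to\Z/5^n\Z$ from
the ordinary cuspidal Hecke algebra, whose rank $R$ is bounded independently
of $n$ by Hida theory.

The kernels of the $R$ homomorphisms $\mathbb T\otimes\cO\to\cO$, counted with
multiplicity, have product zero. If $n\geq2R$, one of these kernels must map
into $25\cO/5^n\cO$. We obtain an ordinary eigenform congruent to $E^*$ modulo
$25$, necessarily of nebentype $\chi$. Let $g$ be the ordinary stabilization
of the associated newform. Then $a_5(g)\equiv1\pmod{25}$.

\emph{Step 3: $A_g[\varpi]$ does not contain $\F(\chi)$.} Let $e_+,e_-$ be a
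basis of $T_g$ of eigenvectors for complex conjugation, and let $\mat abcd$ be
the matrix of the Galois action. Comparing traces gives $a\equiv1$ and
$d\equiv\chi\kappa^{k-1}$ modulo $25$. Suppose that $b\equiv0\pmod\varpi$. By
Proposition~\ref{prop:line}, $\delta_1(e_-)$ generates $\delta_1(T_g)$. The
function $b'=b\,\delta_1(e_+)/\delta_1(e_-)$ therefore takes values in
$\varpi\cO$. Applying $\delta_1$ to $\sigma e_-=b(\sigma)e_++d(\sigma)e_-$
shows that
\[
 b'\equiv1-\kappa^{k-1}\equiv5\vartheta\pmod{25}\quad\text{on }\rG_{\Q_5}.
\]
Here $\vartheta:\rG_{\Q_5}\to\F_5$ cuts out the first layer of the cyclotomic
$\Z_5$-extension, since $k-1$ is divisible by $4$ and prime to $5$.

Let $\beta$ generate the ideal spanned by the values of $b'$ on $\rG_\Q$. Then
$\varpi\mid\beta\mid5$. The function $b'/(\beta d)$ is a cocycle with values
in $(\cO/5)(\chi)$, and its restriction to $\rG_{\Q_5}$ is
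$(5/\beta)\vartheta$. The local invariants of its cup product with
$\varepsilon_1$ vanish at $\ell$ by Step~1, at $2$ because $\chi$ is ramified,
and at all unramified places. So the invariant at $5$ vanishes too.

Now $(2+i)/(2-i)=(2+i)^2/5$, and we may assume that $i\equiv7\pmod{25}$. Then
$(2+i)^2\equiv6\pmod{25}$, so $\vartheta$ pairs nontrivially with
$\varepsilon_1$. Thus $5/\beta\equiv0\pmod5$, which contradicts
$\varpi\mid\beta$.

Hence $A_g[\varpi]$ is a nonsplit extension with submodule $\F(\one)$. As in
Proposition~\ref{prop:criteria}(1), it splits at $2$ and $5$. Since $\Q(i)$
has class number one, it is ramified at $\ell$. So $g$ has tame level $4\ell$
and is Steinberg at $\ell$, and $a_2(g)\equiv a_\ell(g)\equiv1\pmod\varpi$.
This gives $\lambda(\cE_2)=0$ and
$\lambda(\cE_\ell)=\lambda(1-\gamma_\ell)\geq5^{m-1}$, which proves the last
assertion of the proposition.

\emph{Step 4: the Selmer group.} Put $A=A_{g,2}$. There is an exact sequence
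\[
 0\to\F(\omega^2)\to A[\varpi]\to\F(\chi\omega^2)\to0 .
\]
If the Selmer group is nonzero, it contains a nonzero element killed by
$\varpi$ and fixed by $\Gamma$. As $H^0(\Q_\infty,A)=0$, this element comes
from a class $s\in H^1(\Q,A[\varpi])$. The invariants of $A$ under the inertia
groups at $2$ and $\ell$ are divisible, so $s$ is unramified outside $5$.

Since $A[\varpi]^{I_\ell}=\F(\omega^2)$, the image of $s$ in
$H(\chi\omega^2)\otimes\F$ is locally trivial at $\ell$. It is therefore zero,
by the condition on $\varepsilon_2$. So $s$ comes from a class
$s'\in H^1(\Q,\F(\omega^2))$ unramified outside $5\ell$. The line $\F(\omega^2)$
maps isomorphically onto $A''[\varpi]$, and $(A'')^{\mathrm I}=0$. The Selmer
condition thus makes $s'$ trivial at $5$. By reciprocity, $s'$ is orthogonal
at $\ell$ to the nonzero unramified class $\varepsilon_3$, and so is unramified
at $\ell$. Then $s'\in H(\omega^2)\otimes\F=0$, a contradiction.
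\end{proof}

\end{document}
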